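\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\def\Z{\mathbb Z}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\Sph{\mathbb S}
\def\CP{\C P}
\def\p{\partial}
\def\e{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Rational cuspidal curves]{The Borsuk--Ulam theorem and rational cuspidal curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Borodzik and Livingston used Heegaard Floer homology to determine how the semigroups of the singular points of a rational cuspidal plane curve are distributed. We prove their theorem, for any number of singular points, from the Borsuk--Ulam theorem and classical function theory in one complex variable. No Floer homology, gauge theory or knot theory is used.
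\end{abstract}
\maketitle

\section{Introduction}

An irreducible curve $C\subset\CP^2$ is \emph{rational cuspidal} if its normalization is a bijection $\CP^1\to C$. The orders to which polynomials can vanish along $C$ at a given point form a semigroup of non-negative integers. Borodzik and Livingston \cite{BL} proved that these semigroups satisfy a system of equalities depending only on the degree of $C$. We give an elementary proof of their result. The general statement is Theorem~\ref{thm:main}. With one singular point it reads as follows.

\begin{theorem}\label{thm:first}
If a rational cuspidal curve of degree $d$ has a single singular point, with semigroup $S$, then $S\cap[0,jd]$ has exactly $(j+1)(j+2)/2$ elements for $0\le j\le d-2$.
\end{theorem}

Put $N=(j+1)(j+2)/2$. B\'ezout's theorem shows that the count is at least $N$, so the content lies in the upper bound. We obtain it in three steps.

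\begin{enumerate}
\item If the count exceeds $N$, there is an odd family of local functions on $C$, parametrized by a sphere of dimension $2N+1$, each having total order of vanishing at most $jd$.

\item We project $C$ to a line and use these functions as source terms in a Cauchy--Riemann equation. A solution yields a holomorphic function $\beta$ on $C$ with small disks removed. It takes $N$ complex conditions to make $\beta$ vanish to order $j+2$ at infinity, so by the Borsuk--Ulam theorem some member of the family satisfies them all.

\item The bound $jd$ provides a function $\gamma$ with poles of order at most $j$ at infinity, whose argument on the boundary circles almost cancels that of $-i\beta\,dx$. The form $\gamma\beta\,dx$ is then holomorphic with nonzero boundary integral, contrary to Cauchy's theorem.
\end{enumerate}

\subsection{The theorem of Borodzik and Livingston}
Theorem~\ref{thm:first} was conjectured by Fern\'andez de Bobadilla, Luengo, Melle-Hern\'andez and N\'emethi \cite{FLMN}. They proved the lower bound, for any number of singular points, and we repeat their argument in Lemma~\ref{lem:bezout}. The equality is \cite[Theorem 5.4]{BL}. Its proof there rests on absolutely graded Heegaard Floer homology and on five results within that theory: the vanishing of correction terms for boundaries of rational homology balls, the large surgery formula, Hedden's theorem that algebraic knots are $L$--space knots, the description of the Floer complexes of such knots, and the connected sum formula.

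The extensions to other curves in \cite{BCG,BHL,BLZ} also use Heegaard Floer homology, and the lattice cohomology interpretation in \cite{BN} takes the equality from \cite{BL}. Borodzik \cite{Bo} compares the algebraic and Floer-theoretic methods and notes that only the latter had produced the equality. We know of no earlier proof without Floer theory. Besides B\'ezout's theorem and the genus formula, the present proof needs only the three textbook facts stated in Section~\ref{sec:tools}.

Several ideas are borrowed. In the Floer-theoretic proof, the upper bound comes from reversing the orientation of the complement of $C$, and this suggested working with $\p/\p x$ in place of $\p/\p\bar x$. The integrating factor in Section~\ref{sec:factor} is the similarity principle of Carleman, Bers and Vekua \cite{Ve}. Deriving an inequality from a theorem of Borsuk--Ulam type, applied to a nonlinear elliptic equation, follows Furuta \cite{Fu}. The last step is a variant of the usual positivity argument for uniqueness in Riemann--Hilbert problems.

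\section{Background: semigroups and classical analysis}

Throughout, $C$ is a rational cuspidal curve of degree $d$ with singular points $z_1,\dots,z_n$. If $C$ is smooth, we take $n=1$ and let $z_1$ be any point. We identify the points of $C$ with those of its normalization $\Sigma\cong\CP^1$, and orders of vanishing are measured on $\Sigma$.

\subsection{Semigroups and the B\'ezout bound}
The \emph{semigroup} of a point of $C$ is the set of finite orders of vanishing, at that point, of polynomials in affine coordinates. It has finite complement in $\Z_{\ge0}$, and at a smooth point it equals $\Z_{\ge 0}$. Let $S_i$ be the semigroup of $z_i$ and let $\delta_i=\#(\Z_{\ge0}\setminus S_i)$. For $k\in\Z$, the \emph{counting function} and the \emph{gap function} are
\[
R_i(k)=\#\{m\in S_i\colon m<k\},\qquad I_i(k)=\#\{m\in\Z\setminus S_i\colon m\ge k\}.
\]
Their infimum convolutions $R=R_1\diamond\dots\diamond R_n$ and $I=I_1\diamond\dots\diamond I_n$ are
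\[
R(k)=\min_{k_1+\dots+k_n=k}\sum_i R_i(k_i),\qquad I(k)=\min_{k_1+\dots+k_n=k}\sum_i I_i(k_i),
\]
where the $k_i$ are integers. The function $R$ is non-decreasing. We have $I_i(k)=R_i(k)-k+\delta_i$, and $\sum\delta_i=(d-1)(d-2)/2$ by the genus formula. Hence
\begin{equation}\label{eq:IR}
I(k)=R(k)-k+\tfrac12(d-1)(d-2).
\end{equation}

From now on we fix $j$ with $0\le j\le d-2$ and set $N=(j+1)(j+2)/2$.

\begin{lemma}[{\cite[Proposition 2]{FLMN}}]\label{lem:bezout}
We have $R(jd+1)\ge N$.
\end{lemma}

\begin{proof}
Let $\sum k_i=jd+1$. Forms of degree $j$ make up a space of dimension $N$, and vanishing to order at least $k_i$ at $z_i$ imposes at most $R_i(k_i)$ linear conditions. If $\sum R_i(k_i)<N$, some nonzero form has at least $jd+1$ zeros on $\Sigma$, counted with multiplicity. By B\'ezout's theorem it vanishes on $C$. This is impossible, since $j<d$.
\end{proof}

\subsection{Coordinates}
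Choose affine coordinates $(x,y)$ so that the line at infinity meets $C$ in $d$ distinct points and the equation of $C$ is monic of degree $d$ in $y$. Then $x\colon\Sigma\to\CP^1$ has $d$ simple poles, at which $y/x$ takes distinct finite values $\xi_1,\dots,\xi_d$. Let $A\subset\C$ consist of the critical values of $x$ and the numbers $x(z_i)$, and put $Z=x^{-1}(A)$. Over each point of $\C\setminus A$ there are $d$ points of $\Sigma$. Because $C$ is cuspidal, $y$ takes $d$ different values at them.

Choose a coordinate $t\colon\Sigma\to\C\cup\{\infty\}$ such that $t=\infty$ is a pole of $x$. After rotating $t$, the points of the finite set $Z\subset\C$ have distinct imaginary parts. Let $W(t)$ be the monic polynomial of degree $d-1$ vanishing at the other poles of $x$, and put
\[
L=\{G(t)/W(t)^j\colon G\in\C[t],\ \deg G\le jd\}.
\]
A function in $L$ has poles only at the poles of $x$, and these have order at most $j$.

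Let $V$ be the space of polynomials in $y$ of degree less than $d$, with norm $|\sum v_ly^l|=\sum|v_l|$. Every polynomial in $x$ and $y$ agrees on $C$ with an element of $V[x]=\C[x]\otimes V$. If $P$ is a $V$--valued function of $x$, we write $P(x,y)=\sum_l P_l(x)y^l$.

\subsection{Three classical facts}\label{sec:tools}\

\smallskip
\noindent\textbf{(A) The Cauchy transform} \cite[Chapter I]{Ve}. For a bounded measurable function $\phi$ on $\C$ with compact support, put
\[
T\phi(x)=\frac1\pi\int\frac{\phi(\zeta)}{\bar x-\bar\zeta}\,d^2\zeta,
\]
where $d^2\zeta$ is area measure. Then $T\phi$ is H\"older continuous, and $\p_xT\phi=\phi$ in the sense of distributions. Here $\p_x$ is the Wirtinger derivative, so a continuous function that it annihilates is antiholomorphic. For a closed disk $D$, the operator $T\colon L^\infty(D)\to C^0(D)$ is compact.

\smallskip
\noindent\textbf{(B) The modified Dirichlet problem} \cite{Mu}, \cite[Chapter 6]{Ah}. Let $\Omega$ be a closed connected region of the Riemann sphere, bounded by finitely many disjoint analytic Jordan curves $\Gamma_q$. There are bounded linear functionals $\vartheta_q$ on $C^0(\p\Omega,\R)$ with the following property. For each H\"older continuous $\varphi\colon\p\Omega\to\R$ there is a function $h$, continuous on $\Omega$ and holomorphic inside, with $\im h=\varphi-\vartheta_q(\varphi)$ on every $\Gamma_q$. (One subtracts from the harmonic extension of $\varphi$ a combination of harmonic measures having the same conjugate periods.)

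\smallskip
\noindent\textbf{(C) The Borsuk--Ulam theorem} \cite[Section 8]{De}. Let $B$ be the closed unit ball of a real Banach space $X$. Let $\Psi\colon B\to X$ be continuous and odd, and suppose that $\mathrm{id}-\Psi$ has relatively compact image. If $\Psi(B)$ lies in a proper linear subspace, then $\Psi$ has a zero on $\p B$. (Otherwise its Leray--Schauder degree would be odd, and $\Psi(B)$ would contain a neighborhood of $0$.)

\section{From semigroups to a sphere of functions}\label{sec:family}

\begin{definition}
A collection $(u_q)_{q\in Z}$ of elements of $V[x]$ is \emph{positive} if there is a nonzero $s\in L$ such that, at each $q\in Z$, all the quotients $u_{q'}/s$ are holomorphic and
\[
(u_q/s)(q)>0,\qquad (u_{q'}/s)(q)=0\quad\text{for }q'\ne q.
\]
Let $\Sph$ be the unit sphere of $\C^{N+1}$. A \emph{positive family} is a continuous odd map $u\colon\Sph\to E^Z$ all of whose values are positive, where $E\subset V[x]$ is a finite-dimensional subspace.
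\end{definition}

\begin{proposition}\label{prop:family}
If $R(jd+1)>N$, then a positive family exists.
\end{proposition}

\begin{proof}
List the semigroup of $q\in Z$ in increasing order as $r+e_q(r)$, $r=0,1,\dots$. Then $e_q$ is non-decreasing, $e_q(0)=0$, and $e_q\equiv0$ at smooth points. For non-negative integers $r_q$ we claim that
\begin{equation}\label{eq:budget}
\sum_q r_q\le N\quad\Longrightarrow\quad N+\sum_q e_q(r_q)\le jd.
\end{equation}
We may assume that $r_q=0$ unless $q$ is one of the $z_i$, and that $\sum r_q=N$. The numbers $k_i=r_{z_i}+e_{z_i}(r_{z_i})$ satisfy $R_i(k_i)=r_{z_i}$. Thus $R(\sum k_i)\le N<R(jd+1)$, so $\sum k_i\le jd$, as claimed.

For $q\in Z$ and $0\le r\le N$, choose $f_{q,r}\in V[x]$ that vanishes to order greater than $jd$ at the other points of $Z$ and satisfies
\[
W^jf_{q,r}=(t-q)^{r+e_q(r)}+\text{higher order terms}.
\]
To find it, take a polynomial of the required order at $q$, multiply by a high power of a polynomial vanishing on $Z\setminus\{q\}$ but not at $q$, and rescale. Let $E$ be the span of the $f_{q,r}$.

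Regard $p\in\Sph$ as a polynomial in $t$ of degree at most $N$. Expand it at each $q\in Z$ as $p=\sum_r p_{q,r}(t-q)^r$, and put $b_{q,r}=\sum_{m<r}|p_{q,m}|$ for $0\le r\le N$. Since $p$ has at most $N$ zeros, $\max_q b_{q,r_q}>0$ whenever $\sum r_q>N$. By compactness, all these maxima are bounded below on $\Sph$ by some $\tau>0$. Set $\psi_{q,r}=\max(0,1-b_{q,r}/\tau)$ and define
\begin{align*}
G_q(t)&=\prod_{r=1}^N\bigl(1-\psi_{q,r}+\psi_{q,r}\cdot(t-q)\bigr)^{e_q(r)-e_q(r-1)},\\
u_q(p)&=\Bigl(\prod_{q'\ne q}G_{q'}(q)\Bigr)\sum_{r=0}^Np_{q,r}f_{q,r},
\qquad\quad s=W^{-j}\,p\prod_{q}G_q.
\end{align*}
The map $u$ is continuous and odd. We check that $s$ shows $u(p)$ to be positive.

Let $r_q$ be the largest $r$ with $\psi_{q,r}>0$. Then $\deg G_q\le e_q(r_q)$, and $\sum r_q\le N$ by the choice of $\tau$. Hence $s\in L$ by \eqref{eq:budget}. In particular $s$ has order at most $jd$ at $q$, so $u_{q'}/s$ vanishes at $q$ for $q'\ne q$.

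Let $m$ be the order of $p$ at $q$. We have $\psi_{q,r}=1$ exactly when $r\le m$, so the lowest term of $G_q$ at $q$ is $\lambda(t-q)^{e_q(m)}$ with $\lambda>0$. The zeros of $G_{q'}$ have the same imaginary part as $q'$, so $G_{q'}(q)\neq0$ for $q'\ne q$. Comparing lowest terms gives $(u_q/s)(q)=1/\lambda>0$.
\end{proof}

The semigroups play no further role. It remains to show that positive families do not exist.

\section{A Cauchy--Riemann equation}

\subsection{Flattening the curve}
We first modify $y$ near infinity. Choose $\rho$ so large that $A\subset\{|x|<\rho\}$ and that, on the $l$th sheet of $\Sigma$ over $|x|\ge\rho$, the function $y/x$ takes values in a disk about $\xi_l$, these $d$ disks being disjoint. Let $D=\{|x|\le2\rho\}$. Let $\chi\colon\C\to[0,1]$ be smooth, equal to $1$ for $|x|\le\rho$ and to $0$ outside $D$. Define a smooth bounded function $\eta$ on $x^{-1}(\C)$ by $\eta=y$ over $|x|\le\rho$, and by
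\[
\eta=\chi(x)\,y+(1-\chi(x))\,\xi_l/\bar x
\]
on the $l$th sheet over $|x|\ge\rho$. There $\eta/x$ is a convex combination of $y/x$ and $\xi_l$, multiplied by the positive number $\chi+(1-\chi)|x|^{-2}$, which does not depend on $l$. So $\eta$ takes $d$ different values over each point of $\C\setminus A$.

The derivative $\eta_x=\p_x\eta$ vanishes over the complement of $D$. Near $c\in A$ it is $O(|x-c|^{-1+1/d})$, because ramification indices are at most $d$. The function
\[
M(x)=\kappa\sum_{c\in A}|x-c|^{-1+1/d}
\]
lies in $L^\nu(D)$ for some $\nu>2$. By H\"older's inequality we can fix $\kappa>0$ such that
\begin{equation}\label{eq:M}
\frac1\pi\int_D\frac{M(\zeta)}{|x-\zeta|}\,d^2\zeta\le\frac12\qquad\text{for all }x\in D.
\end{equation}
Multiplying the coordinate $y$ by a small positive constant multiplies $\eta$ by the same constant, and does not affect the existence of positive families. We may therefore assume that
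\begin{equation}\label{eq:flat}
|\eta|\le1,\qquad d\sum_{t\text{ over }x}|\eta_x(t)|<M(x)\quad\text{for }x\in D\setminus A.
\end{equation}

Let $\e>0$ be small. Put $D_c=\{|x-c|<\e\}$ for $c\in A$, and
\[
D'=D\setminus\bigcup_cD_c,\qquad \Omega=\Sigma\setminus x^{-1}\Bigl(\bigcup_cD_c\Bigr).
\]
The boundary of $\Omega$ consists of one small analytic Jordan curve $\Gamma_q$ around each $q\in Z$.

\subsection{Differentiating along the sheets}
Let $P$ be a $V$--valued function of $x$. We want $\alpha=P(x,\eta)$ to satisfy an equation $\p_x\alpha=a\alpha$ on $\Sigma$, while $\p_xP$ stays small. The next lemma makes this possible. The coefficient $a$ may be large, but the bound on $\Phi$ does not depend on $\e$.

\begin{lemma}\label{lem:key}
Let $B_V$ be the closed unit ball of $V$. There are continuous maps $a\colon x^{-1}(D')\times B_V\to\C$ and $\Phi\colon D'\times B_V\to V$, respectively even and odd in the second variable, such that $|\Phi(x,v)|<M(x)$ and
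\begin{equation}\label{eq:key}
\Phi(x,v)(\eta(t))+\eta_x(t)\,v'(\eta(t))=a(t,v)\,v(\eta(t))\qquad\text{for all $t$ over $x$}.
\end{equation}
\end{lemma}

\begin{proof}
Fix $(x,v)$. By Lagrange interpolation, any choice of the $d$ numbers $a(t,v)$ determines a unique $\Phi\in V$ satisfying \eqref{eq:key}. Call the choice admissible if $|\Phi|<M(x)$. Since $\Phi$ is an affine function of the choice, the admissible choices form a convex set.

This set is not empty. Let $J$ be the set of $t$ over $x$ with $v(\eta(t))=0$, and take
\[
\Phi=-\sum_{t\in J}\eta_x(t)\,\frac{v(y)}{y-\eta(t)}.
\]
For $t\in J$ both sides of \eqref{eq:key} vanish, and for $t\notin J$ we can solve for $a(t,v)$. Each quotient equals $\sum_l v_l(y^l-\eta^l)/(y-\eta)$, which has norm at most $d$. So $|\Phi|<M(x)$ by \eqref{eq:flat}.

An admissible choice, held constant along the sheets, stays admissible near $(x,v)$. A partition of unity on $D'\times B_V$ now gives a continuous admissible $a$. The admissible choices for $v$ and $-v$ are the same, so we may replace $a(t,v)$ by $\frac12(a(t,v)+a(t,-v))$. Then $a$ is even and $\Phi$ is odd.
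\end{proof}

\subsection{An integrating factor}\label{sec:factor}
Let $P\colon D\to B_V$ be continuous. Put $a_P(t)=a(t,P(x(t)))$ on $x^{-1}(D')$ and $a_P=0$ elsewhere. Let $\sigma_0=T(a_P\,dx/dt)$, the transform being taken in the $t$--plane. Apply (B) to $\varphi=\im\sigma_0|_{\p\Omega}$, and set $\theta_q(P)=\vartheta_q(\varphi)$ and $\sigma=\sigma_0+\bar h$. Then $\sigma$ is continuous on $\Omega$, and
\begin{equation}\label{eq:sigma}
\p_x\sigma=a_P\ \text{ inside $\Omega$, away from the poles of $x$},\qquad \im\sigma=\theta_q(P)\ \text{ on }\Gamma_q.
\end{equation}
The real numbers $\theta_q(P)$ are even functions of $P$, continuous in the supremum norm.

\subsection{Solving the equation}

\begin{proposition}\label{prop:solve}
Let $E\subset V[x]$ be finite-dimensional and let $u\colon\Sph\to E^Z$ be continuous and odd. For every small $\e>0$ there are a point $p\in\Sph$, real numbers $\theta_q$, and continuous functions $\beta\colon\Omega\to\C$ and $Q_c\colon\overline{D_c}\to V$, $c\in A$, with the following properties.
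\begin{enumerate}
\item The function $\beta$ is holomorphic inside $\Omega$ and vanishes to order at least $j+2$ at each pole of $x$.
\item The function $Q_c$ is antiholomorphic in $D_c$, and $|Q_c|\le2$.
\item Put $U=\sum_qe^{i\theta_q}u_q(p)$. On $\Gamma_q$, with $c=x(q)$, the function $\bar\beta$ is the product of a continuous positive function and
\[
e^{-i\theta_q}\bigl((x-c)\,U(x,y)+\sqrt\e\,Q_c(x,y)\bigr).
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Extend $u$ to the unit ball by $u(\lambda p)=\lambda u(p)$ for $0\le\lambda\le1$. Give $X=\C^{N+1}\times C^0(D,V)$ the norm $\max(|p|,\sup|P|)$. For $(p,P)$ in the unit ball of $X$, put $U=\sum_qe^{i\theta_q(P)}u_q(p)$ and define $\phi\colon\C\to V$ by
\[
\phi(x)=\begin{cases}
\Phi(x,P(x))&\text{for }x\in D',\\
\e^{-1/2}\,\p_x\bigl((x-c)U\bigr)&\text{for }x\in D_c,\\
0&\text{for }x\notin D.
\end{cases}
\]
In the second line $U$ is differentiated as a $V$--valued polynomial in $x$. The map $(p,P)\mapsto\phi\in L^\infty(D,V)$ is continuous, bounded and odd. The polynomial $U$ stays in a bounded subset of $E$ independent of $\e$, and $\int_{D_c}|x-\zeta|^{-1}d^2\zeta\le2\pi\e$. So for small $\e$, \eqref{eq:M} gives
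\begin{equation}\label{eq:apriori}
\sup_D|T\phi|\le\tfrac12+O(\sqrt\e)<1.
\end{equation}

Let $\mu\in\C^N$ be the vector of moments
\[
\int\bar\zeta^{\,k}\phi_l(\zeta)\,d^2\zeta,\qquad k,l\ge0,\quad k+l\le j.
\]
By (A), the map $\Psi(p,P)=\bigl((\mu,0),\,P-T\phi\bigr)$ satisfies the hypotheses of (C). It therefore has a zero $(p,P)$ of norm $1$. At this zero $P=T\phi$, so \eqref{eq:apriori} forces $|p|=1$. Put $\theta_q=\theta_q(P)$, and let $\sigma$ be as in \eqref{eq:sigma}.

Extend $P$ to $\C$ as $T\phi$, and consider $\alpha=P(x,\eta)$ on $\Omega$, away from the poles of $x$. In the sense of distributions,
\[
\p_x\alpha=\phi(x,\eta)+\eta_x\,\p_yP(x,\eta)=a_P\,\alpha.
\]
The second equality is \eqref{eq:key} over $D'$, and outside $D$ all the terms vanish. The functions $\alpha$ and $\sigma$ are continuous with locally bounded $\p_x$--derivatives, so by mollification the product and chain rules apply. They give $\p_x(e^{-\sigma}\alpha)=0$. Thus
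\[
\beta=\overline{e^{-\sigma}\alpha}
\]
is holomorphic.

For large $|x|$ we have $P_l(x)=\frac1\pi\sum_{k\ge0}\bar x^{-k-1}\int\bar\zeta^{\,k}\phi_l\,d^2\zeta$. Hence $P_l=O(|x|^{l-j-2})$: for $l\le j$ this follows from $\mu=0$, and for $l>j$ it is automatic. Since $\eta=O(|x|^{-1})$ and $\sigma$ is bounded, $\beta=O(|x|^{-j-2})$. So $\beta$ extends over the poles of $x$ and satisfies (1).

Put $Q_c=P-\e^{-1/2}(x-c)U$ on $\overline{D_c}$. Then $\p_xQ_c=0$ and $|Q_c|\le1+O(\sqrt\e)$, which gives (2). On $\Gamma_q$ we have $\eta=y$, so $\bar\beta=e^{-\re\sigma}e^{-i\theta_q}P(x,y)$ by \eqref{eq:sigma}. This is (3), with positive factor $\e^{-1/2}e^{-\re\sigma}$.
\end{proof}

\section{The semigroup constraints}

\subsection{An application of Cauchy's theorem}

\begin{proposition}\label{prop:none}
There is no positive family.
\end{proposition}

\begin{proof}
Suppose that $u$ is one. Apply Proposition~\ref{prop:solve} along a sequence $\e\to0$, chosen so that $p\to p^0\in\Sph$ and $e^{i\theta_q}\to\lambda_q$ for each $q$. Let $s\in L$ be a function showing that $u(p^0)$ is positive, and put
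\[
w_q^0=\lambda_q^{-1}\sum_{q'}\lambda_{q'}u_{q'}(p^0).
\]
Then $s/w_q^0$ is holomorphic at $q$, with a positive value there. Fix $r>0$ such that the disks $|t-q|\le2r$ are disjoint, contain no pole of $x$, and contain no zero of $w_q^0$ other than $q$.

We first continue the boundary values in Proposition~\ref{prop:solve}(3) holomorphically outward. For $c=x(q)$, let $x^*=c+\e^2/(\bar x-\bar c)$ be the reflection of $x$ in $\p D_c$. The function
\[
w_q=e^{-i\theta_q}\Bigl(U(x,y)+\sqrt\e\,\frac{Q_c(x^*,y)}{x-c}\Bigr)
\]
is holomorphic between $\Gamma_q$ and the circle $|t-q|=2r$, and continuous up to both. Since $|Q_c|\le2$, it converges to $w_q^0$ uniformly on the annulus $r\le|t-q|\le2r$. Orient $\Gamma_q$ counterclockwise. Along it $x^*=x$ and $(\bar x-\bar c)\,dx=i\e\,|dx|$. So property (3) says that
\begin{equation}\label{eq:boundary}
\beta\,dx=i\,m_q\,\overline{w_q}\,|dx|\quad\text{along }\Gamma_q,
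\end{equation}
where $m_q$ is a continuous positive function.

Next we replace the local functions $w_q$ by one global function. For small $\e$, the principal logarithm of $w_q/w_q^0$ is defined on the annulus, and it tends to $0$ uniformly. Split its Laurent series as $h_q^++h_q^-$, where $h_q^+$ is holomorphic for $|t-q|<2r$, and $h_q^-$ is holomorphic for $|t-q|>r$ and vanishes at $\infty$. Both parts tend to $0$ locally uniformly. The formulas
\[
\gamma_q=e^{h_q^-}\quad(|t-q|>r),\qquad \gamma_q=e^{-h_q^+}\,w_q/w_q^0\quad(|t-q|<2r)
\]
agree on the overlap. They define a function that is holomorphic on the whole exterior of $\Gamma_q$ and continuous up to $\Gamma_q$. As $\gamma_q(\infty)=1$, the maximum principle shows that $w_q$ is not identically zero on $\Gamma_q$.

Put $\gamma=s\prod_q\gamma_q$. On $\Gamma_q$ we have $\gamma=g_qw_q$, where
\[
g_q=(s/w_q^0)\,e^{-h_q^+}\prod_{q'\ne q}e^{h_{q'}^-}.
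\]
As $\e\to0$, the curve $\Gamma_q$ shrinks to $q$, and the values of $g_q$ on it tend uniformly to $(s/w_q^0)(q)>0$. Fix $\e$ so small that $\re g_q>0$ on $\Gamma_q$ for every $q$.

At a pole of $x$, the function $\gamma$ has a pole of order at most $j$, the form $dx$ has a double pole, and $\beta$ vanishes to order at least $j+2$. Hence $\gamma\beta\,dx$ is holomorphic throughout the interior of $\Omega$, and it is continuous up to the boundary. Cauchy's theorem and \eqref{eq:boundary} give
\[
0=\frac1i\sum_q\int_{\Gamma_q}\gamma\beta\,dx=\sum_q\int_{\Gamma_q}g_q\,m_q\,|w_q|^2\,|dx|.
\]
The right-hand side has positive real part, a contradiction.
\end{proof}

\subsection{The main theorem}

\begin{theorem}[Borodzik--Livingston]\label{thm:main}
Let $C$ be a rational cuspidal curve of degree $d$, whose singular points have counting functions $R_1,\dots,R_n$ and gap functions $I_1,\dots,I_n$. For $j=-1,0,\dots,d-2$,
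\begin{align*}
R_1\diamond\dots\diamond R_n(jd+1)&=\frac{(j+1)(j+2)}2,\\
I_1\diamond\dots\diamond I_n(jd+1)&=\frac{(j-d+1)(j-d+2)}2.
\end{align*}
\end{theorem}

\begin{proof}
The two formulas are equivalent by \eqref{eq:IR}. For $j=-1$ the first holds because $R(k)=0$ for $k\le0$. For $j\ge0$, Lemma~\ref{lem:bezout} gives $R(jd+1)\ge N$, and Propositions~\ref{prop:family} and~\ref{prop:none} give $R(jd+1)\le N$.
\end{proof}

Theorem~\ref{thm:first} is the case $n=1$.

\section{An example and a reformulation}

\subsection{A candidate of degree 11}
The semigroup generated by $4$ and $31$ has $45$ gaps, the number that the genus formula requires in degree $11$. For $j=0,\dots,9$, the numbers of its elements in $[0,11j]$ are
\[
1,\ 3,\ 6,\ 10,\ 16,\ 21,\ 28,\ 36,\ 45,\ 55.
\]
All the inequalities of Lemma~\ref{lem:bezout} hold, but the upper bound fails at $j=4$. So it is the upper bound that rules out a rational curve of degree $11$ with this cusp as its only singular point.

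\subsection{The Alexander polynomial}
Suppose that $n=1$, and let $K$ be the link of the singular point. It is classical that $\Delta_K(t)=1+(t-1)\sum t^m$, where $m$ runs over $\Z_{\ge0}\setminus S_1$; see \cite[Chapter 5]{Wa}. Expanding once more at $t=1$ gives
\[
\Delta_K(t)=1+\delta_1(t-1)+(t-1)^2\sum_{l\ge0} k_lt^l,\qquad k_l=I_1(l+1).
\]
Theorem~\ref{thm:main} now yields $k_{d(d-j-3)}=(j+1)(j+2)/2$ for $0\le j\le d-3$. This is the one-cusp case of the conjecture of \cite{FLMN}, stated in terms of the Alexander polynomial.

\end{document}
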